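\documentclass[reprint,amsmath,amssymb,aps,prb,floatfix]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Homogeneous linewidth of rare-earth ions due to coherently coupled two-level systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The homogeneous linewidth of rare-earth ions in silica glass saturates at millikelvin temperatures, and this has been attributed to coherently coupled pairs of two-level systems (TLS). Here we calculate the photon echo that such pairs produce. First, the decay is exponential, with linewidth $(8\pi^4G/9)\,\Theta\,P_0^2U_0A_0\,k_\text{B}T/h$. In this formula $G$ is Catalan's constant, $P_0$ is the TLS density of states, $U_0$ and $A_0$ are the TLS--TLS and ion--TLS couplings, and $\Theta$ is a bounded function of $A_0/U_0$ with $\Theta(0)=1$. Secondly, we prove that the pair term is the leading term of the many-body echo at weak coupling, with an error bound that is uniform in the sample size. The linewidth of coupled pairs therefore does not saturate: it is linear in $T$, and falls faster still if the density of states increases with energy. We also obtain the three-pulse echo, whose linewidth relative to the two-pulse value has no adjustable parameter.
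\end{abstract}

\maketitle

\section{Introduction}

The low-temperature properties of glasses are governed by two-level systems (TLS), atomic groups that tunnel between two wells with asymmetry $\epsilon$ and tunneling energy $\Delta$. The standard TLS model treats them as independent, with distribution $P_0/\Delta$ \cite{Anderson72,Phillips72}. Phonon-driven flips of TLS shift the frequencies of nearby probes \cite{Black77,Huber84} and so limit the coherence of optical memories in glass.

As phonons freeze out, the $U_0/r^3$ interaction between TLS takes over the dynamics. Burin and Kagan showed that two thermal TLS of nearly equal energy exchange an excitation coherently, and derived the distribution of these pairs \cite{Burin94}. Burin \textit{et al.} then argued by scaling that pairs dephase other TLS at a rate of order $(P_0U_0)^2k_\text{B}T/\hbar$ \cite{Burin98,Burin04}. That argument gives neither the shape of the echo nor the coefficient, and has no error estimate. Neu \textit{et al.} calculated a different effect, the slow hole broadening caused by phonon relaxation of pairs \cite{Neu97}.

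Rare-earth ions give optical access to this regime, and their linewidths flatten below about 100~mK \cite{Hegarty83,Staudt06}. Ding \textit{et al.} observed exponential echoes of Yb$^{3+}$ in silica, with a linewidth that stays near 30~kHz below 50~mK \cite{Ding20}. They estimated the effect of coupled pairs from a density of states and concluded that it is independent of temperature. The same explanation was recently invoked for a plateau near 8~kHz in Er$^{3+}$-doped fiber \cite{Rasekh25}. It is at odds with the scaling estimate of Ref.~\cite{Burin98}, and to our knowledge the echo itself has not been calculated.

In this article, we calculate it from the Hamiltonian that underlies the pair model. The decay is exponential and its rate is linear in $T$. The linear law agrees with Ref.~\cite{Burin98} and corrects the theoretical conclusion of Ref.~\cite{Ding20}.

Our results go beyond earlier work in four respects: (i) the decay law and its coefficient are obtained exactly, including the back-action of the ion on the pairs; (ii) all larger clusters of TLS are bounded by a convergent expansion; (iii) the temperature dependence is found for any nondecreasing density of states; (iv) the three-pulse echo is obtained in closed form. Pair approximations are common in the theory of spin baths \cite{Witzel05,Yang08,Witzel12}, where the usual convergence criterion requires the coupling of a bath spin to its neighbors, multiplied by the delay, to be small. Our bound allows any fixed value of that product.

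Section~\ref{sec:2pulse} defines the model and the echo. Section~\ref{sec:linewidth} derives the linewidth, and Sec.~\ref{sec:many} proves the many-body bound. Section~\ref{sec:temp} compares the temperature dependence with experiment, and Sec.~\ref{sec:3pulse} treats the three-pulse echo. Limitations are set out in Sec.~\ref{sec:discussion}, and Sec.~\ref{sec:conclusion} concludes.

\section{Two-pulse photon echo}\label{sec:2pulse}

We set $\hbar=k_\text{B}=1$ except in final formulas. A TLS has energy $E=\sqrt{\epsilon^2+\Delta^2}$, and we write $u=\Delta/E$ and $w=\sqrt{1-u^2}$. The number of TLS per unit volume is
\begin{equation}
\rho(E)\,\text{d}E\,\frac{\text{d}u}{uw}.
\end{equation}
The standard model has $\rho=P_0$. We allow any nondecreasing $\rho$, such as $\rho\propto E^\mu$ with $\mu\ge0$. Whenever a limit is taken, the shape of $\rho$ as a function of $E/T$ is held fixed.

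We keep the TLS with $E<\kappa T$ and $u>u_0$, and call their density $n$. They occupy the sites of a cubic lattice of spacing $a$ independently, with probability $na^3$. The ion sits at the origin, which holds no TLS. The limit $a\to0$ gives uniformly random positions, and the cutoffs are removed at the end ($\kappa\to\infty$, $u_0\to0$).

Let $\bm{s}_i$ be the pseudospin of TLS $i$ in its eigenbasis, and let $S_i=w_is_i^z+u_is_i^x$ be its well coordinate. Two TLS interact through $U_{ij}S_iS_j$, and excitation of the ion adds $A_iS_i$, where
\begin{equation}
U_{ij}=U_0c_{ij}/r_{ij}^3,\qquad A_i=A_0b_i/r_i^3 .
\end{equation}
The factors $c_{ij}$ and $b_i$ are independent random variables, identically distributed within each family. They are symmetric in sign, have mean modulus 1, and are bounded by $c_\text{m}$ and $b_\text{m}$.

As in the pair model \cite{Burin94,Ding20}, we keep the terms that conserve the number of excited TLS. The Hamiltonians with the ion in its ground and excited states are
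\begin{align}
H_g={}&\sum_iE_is_i^z+\sum_{i<j}U_{ij}\Big[w_iw_j\,\delta s_i\,\delta s_j\nonumber\\
&\qquad\qquad+\tfrac14u_iu_j\,(s_i^+s_j^-+s_i^-s_j^+)\Big],\label{eq:Hg}\\
H_e={}&H_g+\sum_iv_is_i^z,\qquad v_i=A_iw_i .\label{eq:He}
\end{align}
An empty site has $u_i=w_i=0$. The initial state $|m\rangle$ has $s_i^z=m_i=\pm\frac12$, and $\delta s_i=s_i^z-m_i$. Writing the Ising term with $\delta s_i$ absorbs the static fields of the neighbors into $E_i$, so that $E_i$ is the actual excitation energy. These energies are taken to be independent. Each TLS is initially excited with probability $f(E_i)=1/(e^{E_i/T}+1)$.

For short $\pi/2$ and $\pi$ pulses separated by $\tau=t_{12}$, the echo amplitude of one ion is
\begin{equation}\label{eq:M}
M=\langle m|e^{iH_g\tau}e^{iH_e\tau}e^{-iH_g\tau}e^{-iH_e\tau}|m\rangle .
\end{equation}
An ensemble of ions radiates the average $\langle M\rangle$ over disorder and initial states. We define $\Phi=-\ln|\langle M\rangle|$. The echo intensity is proportional to $e^{-2\Phi}$, so a homogeneous linewidth $\Gamma_\text{H}$ corresponds to $\Phi=2\pi\Gamma_\text{H}\tau$.

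\section{Homogeneous linewidth of coupled pairs}\label{sec:linewidth}

Let $M_{ij}$ be the amplitude \eqref{eq:M} when only sites $i$ and $j$ are present. The pair contribution to $\Phi$ is
\begin{equation}\label{eq:Phi2}
\Phi_2=\sum_{i<j}\big(1-\text{Re}\langle M_{ij}\rangle\big).
\end{equation}
If the pairs are treated as a gas of independent objects, as in Ref.~\cite{Ding20}, then $\Phi=\Phi_2$ at all delays.

Consider an infinite sample. Let $T\tau\to\infty$ and $a^3/[\tau\min(U_0,A_0)]\to0$, in either order, and then remove the cutoffs. Our first result is that $\Phi_2$ is asymptotically equal to $2\pi\Gamma_\text{H}\tau$, with
\begin{align}
\Gamma_\text{H}&=\frac{8\pi^4G}{9}\,\Theta\!\left(\frac{A_0}{U_0}\right)\frac{U_0A_0Q_0}{h},\label{eq:main}\\
Q_0&=\frac12\int_0^\infty\rho(E)^2\sech^2\!\left(\frac{E}{2k_\text{B}T}\right)\text{d}E .\label{eq:Q0}
\end{align}
Here $G=0.91596\ldots$ is Catalan's constant. The function $\Theta$ is continuous and satisfies
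\begin{equation}\label{eq:Thetabounds}
\Theta(0)=1,\quad \tfrac12\le\Theta(\infty)\le1,\quad 0<\Theta<4.3 .
\end{equation}
For the standard model $Q_0=P_0^2k_\text{B}T$, and thus
\begin{equation}\label{eq:flat}
\Gamma_\text{H}\approx79.3\,\Theta\,(P_0U_0)(P_0A_0)\,k_\text{B}T/h .
\end{equation}
At 10~mK and $\tau=1~\mu$s one has $k_\text{B}T\tau/\hbar\approx1300$, so the condition $T\tau\gg1$ is well met in experiments.

To derive these formulas, note first that a parallel pair is an eigenstate of both Hamiltonians and gives $M_{ij}=1$. A pair with $i$ excited and $j$ unexcited moves in a two-dimensional space, with parameters
\begin{equation}
\epsilon'=E_i-E_j+U_{ij}w_iw_j,\qquad\Delta'=\tfrac12|U_{ij}|u_iu_j .
\end{equation}
Exciting the ion changes $\epsilon'$ to $\epsilon'+v$, where $v=v_i-v_j$.

Up to phases, the two propagators in this space are rotations $R_g$ and $R_e$, by angles $\omega_g\tau$ and $\omega_e\tau$ about axes $\bm{n}_g$ and $\bm{n}_e$. Their commutator is
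$-2i\sin(\omega_g\tau/2)\sin(\omega_e\tau/2)\,(\bm{n}_g\times\bm{n}_e)\cdot\bm{\sigma}$,
and $|\bm{n}_g\times\bm{n}_e|=|v|\Delta'/\omega_g\omega_e$. Since $1-\text{Re}\,M_{ij}=\frac12\|[R_g,R_e]|m\rangle\|^2$, the loss of amplitude is
\begin{equation}\label{eq:loss}
\ell=2\Delta'^2v^2\,g(\epsilon')\,g(\epsilon'+v),\quad
g(\epsilon')=\frac{\sin^2(\omega\tau/2)}{\omega^2},
\end{equation}
where $\omega=\sqrt{\epsilon'^2+\Delta'^2}$. This is the envelope modulation formula of Mims \cite{Mims72}, and it holds for all $v$.

Averaging over the two TLS gives
\begin{multline}\label{eq:avg}
1-\text{Re}\langle M_{ij}\rangle=a^6\int\frac{\text{d}u_i\,\text{d}u_j}{u_iw_iu_jw_j}\\
\times\int\text{d}\epsilon'\,\big\langle Q(\epsilon'-U_{ij}w_iw_j)\,\ell\big\rangle_{b,c},
\end{multline}
with
\begin{equation}
Q(x)=2\int\rho(E+x)f(E+x)\,\rho(E)[1-f(E)]\,\text{d}E .
\end{equation}
The factor 2 counts the two antiparallel states, which contribute equally because $v$ is symmetric in sign. The ratio $Q(x)/Q(0)$ is a bounded continuous function of $x/T$, and $Q(0)\to Q_0$ as $\kappa\to\infty$.

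We need a bound that justifies the limits. Put $\Omega^2=\Delta'^2+\tau^{-2}$. From $\sin^2z\le\min(1,z^2)$ we have $g\le\frac54(\epsilon'^2+\Omega^2)^{-1}$. Convolving two Lorentzians then gives
\begin{equation}\label{eq:env}
D(v,\Delta')\equiv\int\ell\,\text{d}\epsilon'\le\bar D\equiv\frac{25\pi}{4}\frac{\Delta'^2}{\Omega}\frac{v^2}{v^2+4\Omega^2}.
\end{equation}
Spatial integrals are converted by the rule
\begin{equation}\label{eq:rule}
\int\text{d}^3r\,\varphi(q/r^3)=\frac{4\pi q}{3}\int_0^\infty\varphi(z)\frac{\text{d}z}{z^2}\qquad(q>0).
\end{equation}
The bound is integrable with the resulting weight:
\begin{equation}\label{eq:envint}
\int_0^\infty\!\!\int_0^\infty\bar D\,\frac{\text{d}v\,\text{d}\Delta'}{v^2\Delta'^2}=\frac{25\pi^3}{32}\,\tau .
\end{equation}

Label each pair so that $r_i\le r_j$, which ensures $|v|\le2b_\text{m}A_0/r_i^3$. The function $\bar D$ increases with $|v|$, and changes by a bounded factor when an argument is rescaled by a bounded factor. Throughout each lattice cell, the summand of Eq.~\eqref{eq:Phi2} is therefore at most a constant times $Q(0)\bar D(A_0/r_i^3,\Delta')$.

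Now put $\bm{r}_i=(A_0\tau)^{1/3}\bm{x}$, $\bm{r}_j-\bm{r}_i=(U_0\tau)^{1/3}\bm{y}$ and $\alpha=A_0/U_0$. By dominated convergence the sum becomes an integral and $Q$ may be replaced by $Q(0)$. The change of variables yields a factor $A_0U_0\tau^2$, and $D$ scales as $1/\tau$. Hence $\Phi_2$ is linear in $\tau$, and Eq.~\eqref{eq:main} holds with
\begin{multline}\label{eq:Theta}
\frac{8\pi^4G}{9}\Theta(\alpha)=\int\frac{\text{d}u_1\,\text{d}u_2}{u_1w_1u_2w_2}\int_{x<x'}\text{d}^3x\,\text{d}^3y\\
\times\left\langle D\!\left(\frac{b_1w_1}{x^3}-\frac{b_2w_2}{x'^3},\frac{|c|u_1u_2}{2y^3}\right)\right\rangle_{\!\tau=1},
\end{multline}
where $\bm{x}'=\bm{x}+\alpha^{-1/3}\bm{y}$. By Eq.~\eqref{eq:rule} the $\bm{y}$ integral supplies a factor $u_1u_2$, so the cutoff $u_0$ can be removed. The same domination applies when $\alpha$ tends to any limit in $[0,\infty]$, which proves the continuity of $\Theta$.

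For $\alpha\to0$ the ion couples to only one member of the pair. The weight $1/v^2$ then cancels the factor $v^2$ in Eq.~\eqref{eq:loss}, and the integrals over $\epsilon'$ and $\epsilon'+v$ separate:
\begin{equation}
\int_0^\infty D\,\frac{\text{d}v}{v^2}=\Delta'^2F_\tau^2,\qquad F_\tau=\int_{-\infty}^{\infty}g\,\text{d}\epsilon' .
\end{equation}
We have $\partial_\tau F_\tau=\int\text{d}\epsilon'\sin(\omega\tau)/2\omega=\frac\pi2J_0(\Delta'\tau)$, so
\begin{equation}\label{eq:F}
F_\tau=\frac\pi2\int_0^\tau J_0(\Delta't)\,\text{d}t .
\end{equation}
Let $K(k)$ be the complete elliptic integral of modulus $k$. For $t'<t$, the standard integrals \cite{GR}
\begin{equation}\label{eq:WS}
\int_0^\infty\!J_0(zt)J_0(zt')\,\text{d}z=\frac{2K(t'/t)}{\pi t},\quad\int_0^1\!K\,\text{d}k=2G
\end{equation}
give
\begin{equation}\label{eq:Catalan}
\int_0^\infty F_\tau^2\,\text{d}\Delta'=\frac{\pi^2}{2}\int_0^\tau\!\text{d}t\int_0^t\!\text{d}t'\,\frac{2K(t'/t)}{\pi t}=2\pi G\tau .
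\end{equation}
The right side of Eq.~\eqref{eq:Theta} is thus
\begin{equation}
\frac{4\pi}{3}\cdot\frac{2\pi}{3}\cdot2\pi G\int_0^1\text{d}u_1\int_0^1\frac{\text{d}u_2}{w_2}=\frac{8\pi^4G}{9},
\end{equation}
which shows that $\Theta(0)=1$.

For $\alpha\to\infty$ both members are at the same distance from the ion, and the condition $x<x'$ selects half of the $\bm{y}$ space. The same calculation gives
\begin{equation}
\Theta(\infty)=\frac{\langle|b_1w_1-b_2w_2|\rangle}{2\langle|b_1w_1|\rangle},
\end{equation}
with each $u$ weighted by $\text{d}u/w$. For independent symmetric variables this ratio lies between $\frac12$ and 1.

Finally, $\bar D$ is concave in $v^2$ and vanishes at $v=0$. Its average over the signs of $v_i$ and $v_j$ is therefore at most $\bar D(v_i)+\bar D(v_j)$. Comparing Eqs.~\eqref{eq:envint} and \eqref{eq:Catalan} gives $\Theta\le25\pi^2/64G<4.3$, which completes Eq.~\eqref{eq:Thetabounds}.

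\section{Many-body corrections}\label{sec:many}

During the echo sequence each TLS interacts strongly with about $nU_0\tau$ others, and this number need not be small. We now show that $\Phi_2$ is nevertheless the leading term of $\Phi$ for the full Hamiltonians \eqref{eq:Hg} and \eqref{eq:He}.

\textit{Theorem.} Fix $U_0\tau/a^3$, $\kappa$, $b_\text{m}$, $c_\text{m}$ and the shape of $\rho$. There are constants $C$ and $\xi_0$ such that, for $\xi=T\tau\ge\xi_0$,
\begin{equation}\label{eq:theorem}
|\Phi-\Phi_2|\le C\,\frac{A_0\tau}{a^3}\,\frac{\ln^2\xi}{\xi^2}
\end{equation}
for every finite sample, every filling $na^3\le1$ and every $A_0$.

At fixed filling, $\xi\to\infty$ is the weak-coupling limit, since $P_0U_0\propto nU_0\tau/\xi$. Because $Q(0)\propto n^2/T$, the pair term is of order $(A_0\tau/a^3)/\xi$. The relative error is thus $O(\xi^{-1}\ln^2\xi)$. Taking $\xi\to\infty$ first and $a\to0$ afterwards establishes Eq.~\eqref{eq:main} for the many-body system. Since $C$ does not depend on $A_0$, the bound also covers ions coupled strongly enough for the echo to decay completely.

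The proof has three steps. We expand the echo in clusters, bound each cluster, and sum. The last step is the standard polymer argument \cite{Kotecky86,Friedli17}, which we spell out. The small parameter comes from the average over the TLS energies.

\textit{Expansion.} The exponentials in Eq.~\eqref{eq:M} form a contour of four legs, two forward and two backward. Expand each of them in the $U_{ij}$; in a finite sample this Dyson series converges absolutely. A term is a collection of vertices. A vertex is specified by a bond $ij$, a leg, a time in $[0,\tau]$ and a type, which is Ising or one of the two flip-flops. If a bond carries $p$ labeled vertices, we include a factor $1/p!$ and integrate their times independently.

The one-body terms contribute the phase
\begin{equation}
\exp\Big[-i\sum_i(E_i\phi_i+v_iy_i)\Big].
\end{equation}
Here $\phi_i$ is the integral of $\delta s_i$ over the forward legs minus its integral over the backward legs. The quantity $y_i$ is the same expression restricted to the two legs that contain $H_e$, so $|y_i|\le\tau$. Once legs and types are fixed, $\phi_i$ is a constant plus a sum of terms $\pm t$, one for each flip-flop of site $i$ at time $t$. A term vanishes unless its flips can be applied in order and return the state to $|m\rangle$. In upper bounds we may drop this restriction.

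Let $z(\mathcal{G})$ be the average of the sum of all terms whose vertices occupy exactly the bonds of a graph $\mathcal{G}$. By independence, $z$ factorizes over connected components. For a set $S$ of at least two sites, let $\zeta(S)$ be the sum of $z(\mathcal{G})$ over connected graphs on $S$. For a sample $X$ we then have
\begin{equation}\label{eq:polymer}
\langle M\rangle=Z_X\equiv\sum_{\{S_l\}}\prod_l\zeta(S_l),
\end{equation}
where the sum runs over families of disjoint subsets of $X$. In particular $\zeta(\{i,j\})=\langle M_{ij}\rangle-1$.

\textit{Bound on a cluster.} Let $\mathcal{G}$ be connected, with $k\ge2$ sites. We average over the signs of $b_i$ and $c_{ij}$ and over the $E_i$ before taking absolute values, and use four facts.

(i) If all $v_i$ vanish, then $M=1$ whichever bonds are switched on, so $z(\mathcal{G})=0$. After averaging over the signs of the $b_i$, we may therefore replace $\prod_i\cos v_iy_i$ by $\prod_i\cos v_iy_i-1$. The modulus of this factor is at most $\min(2,\sum_i\nu_i)$, where
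\begin{equation}
\nu_i=\min\big[2,\tfrac12(b_\text{m}A_0\tau/r_i^3)^2\big].
\end{equation}
Comparison with an integral gives $N\equiv\sum_{i\in X}\nu_i\le C_1A_0\tau/a^3$.

(ii) The sign average of $c_{ij}$ leaves an even number of vertices on each bond. The three vertex amplitudes have total modulus at most $|U_{ij}|(w_iw_j+\frac12u_iu_j)\le|U_{ij}|$. Summing over the number of vertices, their legs and their times, a bond contributes at most
\begin{equation}
\lambda_{ij}=\cosh(4c_\text{m}U_0\tau/r_{ij}^3)-1 .
\end{equation}
Since $\lambda_{ij}$ decays as $r_{ij}^{-6}$, the lattice sum $\Lambda=\sum_j\lambda_{ij}$ is finite. It depends only on $c_\text{m}U_0\tau/a^3$.

(iii) Every site of $\mathcal{G}$ takes part in a flip-flop. Otherwise its $\delta s_i$ is zero throughout, and its Ising vertices vanish. The bonds that carry flip-flops thus form at most $\lfloor k/2\rfloor$ components, and contain a spanning forest with at least $\lceil k/2\rceil$ bonds.

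(iv) Let $p_m(E)$ be the joint probability density of $E_i$ and $m_i$. It has total variation of order $1/T$. Averaging over $E_i$ and summing over $m_i$ gives a factor at most $\psi(\phi_i)$, where, by integration by parts,
\begin{equation}
\psi(\phi)=\sum_m\Big|\int p_me^{-iE\phi}\text{d}E\Big|\le\min\Big(1,\frac{C_2}{T|\phi|}\Big).
\end{equation}
For large $\xi$, the integral of $\psi$ over any interval of length $\tau$ is then at most $\delta\tau$, with
\begin{equation}
\delta=C_3\,\xi^{-1}\ln\xi<1 .
\end{equation}

Choose a root in each tree of the forest and one flip-flop vertex on each of its bonds. Replace $\psi$ by 1 at the roots. The time of a chosen vertex that joins a root to a site $i$ now occurs only in $\psi(\phi_i)$, with coefficient $\pm1$. Its integral is at most $\delta\tau$, in place of the $\tau$ counted in (ii). This integration removes $\psi(\phi_i)$, so we can repeat the step outward through each tree. Combining (i)--(iv),
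\begin{equation}\label{eq:z}
|z(\mathcal{G})|\le\min\Big(2,\sum_{i\in\mathcal{G}}\nu_i\Big)\,\delta^{\lceil k/2\rceil}\prod_{ij\in\mathcal{G}}\lambda_{ij}.
\end{equation}

\textit{Summation.} Each connected graph contains a spanning tree, and summing over its other bonds costs a factor at most $e^{k\Lambda/2}$. The trees with $k$ sites that contain a given site have total weight at most $\Lambda^{k-1}k^{k-2}/(k-1)!\le e^k\Lambda^{k-1}$. With $\gamma=e^{1+\Lambda/2}\max(1,\Lambda)$, Eq.~\eqref{eq:z} gives
\begin{align}
\sum_{S\ni i,\,|S|=k}|\zeta(S)|&\le2\gamma^k\delta^{\lceil k/2\rceil},\label{eq:local}\\
\sum_{|S|=k}|\zeta(S)|&\le N\gamma^k\delta^{\lceil k/2\rceil}.\label{eq:global}
\end{align}
Choose $\xi_0$ so large that
\begin{equation}
\eta\equiv2\sum_{k\ge2}(2\gamma)^k\delta^{\lceil k/2\rceil}\le\tfrac12 .
\end{equation}
Then $\eta=O(\delta)$.

Multiply every $\zeta$ by $s\in[0,1]$. For $i\in Y\subseteq X$,
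\begin{equation}
Z_Y=Z_{Y\setminus i}+s\sum_{i\in S\subseteq Y}\zeta(S)\,Z_{Y\setminus S}.
\end{equation}
We claim that $Z_Y\ne0$ and $|Z_Y/Z_{Y\setminus i}-1|\le\eta$. If this holds for smaller sets, then $|Z_{Y\setminus S}/Z_{Y\setminus i}|\le2^{|S|-1}$, and Eq.~\eqref{eq:local} gives the claim for $Y$. Removing the sites of $S$ one at a time, we obtain
\begin{equation}
|Z_{X\setminus S}/Z_X-1|\le(1+2\eta)^{|S|}-1\le\eta\,|S|\,2^{|S|}.
\end{equation}
Now integrate $\partial_s\ln Z_X=\sum_S\zeta(S)Z_{X\setminus S}/Z_X$ from 0 to 1. By Eq.~\eqref{eq:global},
\begin{equation}
\ln\langle M\rangle=\sum_S\zeta(S)+O(N\eta\delta).
\end{equation}
By the same inequality, the sets with $|S|\ge3$ contribute $O(N\delta^2)$. The sets with $|S|=2$ have real part $-\Phi_2$. This proves Eq.~\eqref{eq:theorem}.

\section{Temperature dependence}\label{sec:temp}

Equation~\eqref{eq:Q0} can be written as
\begin{equation}
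\frac{Q_0}{T}=\int_0^\infty\rho(2Tz)^2\sech^2z\,\text{d}z .
\end{equation}
For every nondecreasing $\rho$, the ratio $\Gamma_\text{H}/T$ is therefore nondecreasing in $T$. On cooling, the pair linewidth falls at least linearly. For $\rho\propto E^\mu$,
\begin{equation}
\Gamma_\text{H}\propto T^{1+2\mu}.
\end{equation}
The value $\mu=0.3$ used in Ref.~\cite{Ding20} gives $T^{1.6}$. This is steeper than the $T^{1.3}$ law that pairs were thought to flatten.

The disagreement can be traced to one step. For $|\epsilon'|\ll T$, our averaging reproduces the Burin--Kagan distribution $(\pi^3/12)P_0^2U_0T/\Delta'^2$ \cite{Burin94,Neu97}, which is flat in $\epsilon'$. Reference~\cite{Ding20} multiplied it by $\delta(\epsilon')$, obtained a density of states proportional to $TE'^{-2}$, and canceled the factor $T$ with the rule $E^\mu\to T^{1+\mu}$. That rule comes from the integral $\int E^\mu\sech^2(E/2T)\,\text{d}E$, which converges only for $\mu>-1$. At $\mu=-2$ the relevant energies are far below $T$, and no factor $1/T$ arises. In the echo they are of order $1/\tau$. The average of Eq.~\eqref{eq:loss} converges at $\Delta'\to0$ with or without the delta function, so the factor $T$ survives in both cases.

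The pair model also discards pairs with $\Delta'<\Delta_c=U_0(T/c_s)^3$, where $c_s$ is the sound velocity, to represent phonon scattering. Equation~\eqref{eq:F} gives $|F_\tau|\le\pi\tau/2$. For $A_0\ll U_0$, this cutoff thus lowers $\Phi_2$ by a fraction at most $\pi\Delta_c\tau/8G$. For representative values $U_0=10^{-48}$~J\,m$^3$, $c_s=4$~km/s and $\tau=5~\mu$s, the fraction is below 10\% up to 50~mK.

Pairs that broadened the Yb$^{3+}$ line by 30~kHz at 10~mK would therefore broaden it by about 150~kHz or more at 50~mK. No such rise is observed \cite{Ding20}. Conversely, a linewidth near 30~kHz at 50~mK leaves at most about 7~kHz for pairs at 10~mK. The same objection applies to the plateau of Ref.~\cite{Rasekh25}, which spans roughly a decade in temperature.

For $\rho=P_0$, the absence of a plateau extends beyond weak coupling. The reason is the scale invariance of $1/r^3$ interactions, whose role in glasses was stressed by Yu and Leggett \cite{Yu88}. Take uniformly random positions ($a=0$) in a ball of radius $L$ around the ion. Multiply $T$ and all $E_i$ by $s$, and all distances by $s^{-1/3}$. The measure $P_0\,\text{d}^3r\,\text{d}E$, the occupations and the cutoffs $\kappa$ and $u_0$ are unchanged, while $H_g$ and $H_e$ are multiplied by $s$. Hence, exactly,
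\begin{equation}\label{eq:scaling}
\Phi(\tau,T,L)=\Phi(\tau/s,\,sT,\,s^{-1/3}L).
\end{equation}
Whenever the limit $L\to\infty$ exists, it depends only on $T\tau$. The inverse echo decay time of the model is then proportional to $T$ at any interaction strength.

\section{Three-pulse photon echo}\label{sec:3pulse}

Let a waiting time $t_{23}$ follow the second pulse, and put $\tau'=\tau+t_{23}$. We divide out the population decay of the ion. If the ion waits in its ground state, the amplitude is Eq.~\eqref{eq:M} with $H_g\tau$ replaced by $H_g\tau'$. If it waits in its excited state, $H_e\tau$ is replaced by $H_e\tau'$. At fixed $\tau'/\tau$, the bounds of Secs.~\ref{sec:linewidth} and \ref{sec:many} carry over with changed constants.

In both cases one factor $g$ in Eq.~\eqref{eq:loss} is evaluated at $\tau'$. For $A_0\ll U_0$, this replaces $F_\tau^2$ by $F_\tau F_{\tau'}$ in Eq.~\eqref{eq:Catalan}. Writing the exponent as $2\pi\Gamma_3\tau$ and using Eq.~\eqref{eq:WS}, we find
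\begin{equation}\label{eq:three}
\frac{\Gamma_3}{\Gamma_\text{H}}=1+\frac1{4G}\int_1^{\tau'/\tau}\text{d}s\int_0^{1/s}K(k)\,\text{d}k .
\end{equation}
The integral $\int_0^1(K-\pi/2)\,\text{d}k/k=\pi\ln2-2G$ \cite{GR} gives the long-time form
\begin{equation}\label{eq:threelog}
\frac{\Gamma_3}{\Gamma_\text{H}}\simeq\frac{\pi}{8G}\ln\frac{4e\,\tau'}{\tau},
\end{equation}
which is within 3\% of Eq.~\eqref{eq:three} even at $\tau'=\tau$.

Coherent pairs thus cause logarithmic spectral diffusion without any phonons. The linewidth grows by $0.99\,\Gamma_\text{H}$ per decade of waiting time, independently of $T$, $\rho$ and the size of the couplings. This ratio can be used to test whether a measured linewidth is due to pairs.

\section{Discussion}\label{sec:discussion}

The theorem of Sec.~\ref{sec:many} is asymptotic. Its constants grow rapidly with $U_0\tau/a^3$, and it requires $T$ to be large compared with the strongest bond. It therefore gives no numerical error bar for a particular sample. The pair term itself is free of this restriction, since the limits in Sec.~\ref{sec:linewidth} commute. For $A_0\lesssim U_0$ the theorem describes only the initial part of the decay. At later times the pairs are expected to perturb one another \cite{Burin98}, and there we have established only the scaling law \eqref{eq:scaling}.

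The model takes the couplings and the excitation energies to be independent, treats TLS above $\kappa T$ as frozen, and leaves out phonons. It also omits terms that change the number of excited TLS. The simplest of these is the coherent tunneling of a single TLS driven by the ion, whose effect is independent of temperature. Equation~\eqref{eq:loss} applies to it with the parameters $\epsilon$ and $\Delta$ of that TLS. For independent TLS with $\Delta<\Delta_\text{m}$, it gives the exponent
\begin{equation}
\frac{2\pi}{3}P_0A_0\int_0^{\Delta_\text{m}}\!\Delta F_\tau^2\,\text{d}\Delta\simeq\frac{\pi^3}{6}P_0A_0\ln(\Delta_\text{m}\tau).
\end{equation}
This is a weak power law in $\tau$, so it cannot account for an exponential decay.

We have not identified the cause of the measured plateaus. The calculation does narrow the possibilities. It holds for any occupation $f(E)$ of bounded variation, with $Q_0=2\int\rho^2f(1-f)\,\text{d}E$. Pairs could thus produce a plateau if the TLS occupations stopped following the cryostat temperature. Otherwise, a bath or process outside this model is needed. Measuring the TLS temperature near the ions during the pulse sequence would distinguish the two cases.

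\section{Conclusion}\label{sec:conclusion}

We have calculated the photon echo of an ion coupled to coherently interacting TLS. Pairs give an exponential decay with the linewidth of Eq.~\eqref{eq:main}, and all larger clusters obey the bound \eqref{eq:theorem}. The linewidth is linear in temperature for the standard TLS distribution and varies as $T^{1+2\mu}$ for a density of states $E^\mu$. Coherently coupled pairs in thermal equilibrium therefore do not explain the saturation seen in rare-earth-doped silica. Their contribution can be recognized by its temperature dependence and by the three-pulse ratio \eqref{eq:three}.

\end{document}
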